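\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hier}{Hier}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\rk}{rk}
\def\T{\mathbb T}
\def\cK{\mathcal K}
\def\cE{\mathcal E}
\def\cX{\mathcal X}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\cA{\mathcal A}
\def\wh{\widehat}
\def\la{\langle}
\def\ra{\rangle}
\def\sm{\smallskip}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\kappa{\varkappa}

\begin{document}

\begin{center}
\bf\Large
Markov graphs and unitary representations\\
of the group of spheromorphisms\\
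of the non-locally finite tree
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
Let $\T$ be the tree of countable valence and $\Hier(\T)$ its group of spheromorphisms. To any unitary representation of $\Hier(\T)$ we attach a random weighted graph. We classify the representations whose graph is stochastic and takes countably many values. The irreducible ones are enumerated by pairs consisting of a marked graph and an irreducible unitary representation of its automorphism group. The groups that occur are exactly the second countable totally disconnected locally compact groups. It follows that $\Hier(\T)$ is not of type~I, and that its unitary dual contains the dual of every separable topological group. We also consider, in an arbitrary irreducible representation, the dimension of the space of vectors fixed by the stabilizer of a subtree with $n$ vertices. It is either asymptotic to $Cn^kd^n$ or at least $n^{cn}$, and we list all representations of the first kind.
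}

\section{Introduction}

\punct{The group and the problem.}
Let $\T$ be the tree in which every vertex has countable valence, and let $V$ be its set of vertices. A {\it spheromorphism} is a permutation $g$ of $V$ such that both $g$ and $g^{-1}$ send all but finitely many edges to edges. Spheromorphisms form a group $G=\Hier(\T)$.

Below a {\it subtree} is finite and nonempty, and we identify it with the set of its vertices. The pointwise stabilizers $\cK(J)\subset\Aut(\T)$ of subtrees $J$ are a base of neighborhoods of the unit for a Polish topology on $G$. A {\it representation} is a continuous unitary representation in a separable Hilbert space. If $G$ acts in $H$, then $H(J)$ denotes the subspace of $\cK(J)$-fixed vectors.

The group $G$ was introduced by Neretin \cite{Ner-inf}. He described its train (the category of double cosets), proved that the subgroup $\Aut(\T)$ is spherical, and constructed two series of spherical representations. A train is usually the first step towards a classification, and $\Aut(\T)$ is a type~I group with a known dual \cite{Olsh-large}. Accordingly, $G$ was proposed in \cite{Ner-inf} as a simpler model for its relatives, the locally compact groups $\Hier(\cT_p)$ of spheromorphisms of Bruhat--Tits trees and the group $\Diff(S^1)$.

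This raises two questions. What are the irreducible representations of $G$? Is $G$ of type~I? We describe a large part of the unitary dual, and the description gives a negative answer to the second question.

\punct{Markov graphs.}\label{ss:graphs}
Consider a nonempty finite or countable set $X$ and complex numbers $w_y(x,x')$, where $x,x',y\in X$. Draw an arrow $x\to y$ if $w_y(x,x)>0$. A family of points {\it generates} $X$ if every point can be reached from it by a directed path of length $\ge0$. We say that $X$ is a {\it Markov graph} if

\sm

(M1) for each $y$ the matrix $w_y(\cdot,\cdot)$ is positive semidefinite;

(M2) $\sum_y w_y(x,x)=1$ for each $x$;

(M3) $\sum_y w_y(x,x')\ne1$ for $x\ne x'$;

(M4) some finite set generates $X$.

\sm

Thus $w_y(x,x)$ are the transition probabilities of a Markov chain. Let $M_y$ be the Hilbert space spanned by vectors $\psi_x(y)$, $x\in X$, with inner products $\la\psi_x(y),\psi_{x'}(y)\ra=w_y(x,x')$. Set
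$$
L=\bigoplus_{y\in X} M_y,\qquad \psi_x=\bigoplus_{y\in X}\psi_x(y)\in L.
$$
Conditions (M2), (M3) mean that the $\psi_x$ are pairwise distinct unit vectors.

Denote by $X_0$ the set of points without incoming arrows, i.e., with $M_y=0$. It lies in every generating set, so it is finite. A {\it marked Markov graph} $\cX$ is a Markov graph $X$ together with a finite (possibly empty) set $R$ and a map $r:R\to X$ whose image contains $X_0$. The group $\Aut(\cX)$ consists of pairs of permutations of $X$ and $R$ that preserve $w$ and $r$.

We equip $\Aut(X)$ and $\Aut(\cX)$ with the topology of pointwise convergence. The stabilizer of $x$ preserves the summable function $y\mapsto w_y(x,x)$, so it has finite orbits on the ends of arrows issuing from $x$. Hence the pointwise stabilizer of a finite generating set has finite orbits on $X$ and is compact. So both groups are second countable, totally disconnected and locally compact.

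\punct{The graph of a representation.}\label{ss:limits}
Let $\rho$ be a representation of $G$, and let $u,v,t\in V$. Exhaust $\T$ by an increasing sequence of subtrees $J_n$ containing $u$, $v$, $t$. Choose vertices $a_n,b_n\notin J_n$ adjacent to $u$ and $v$ respectively. Let $g_n\in G$ fix $J_n$ pointwise, send $a_n$ to $b_n$, and be an isomorphism of $\T$ without the edge $[u,a_n]$ onto $\T$ without the edge $[v,b_n]$. So $g_n$ moves one remote branch from $u$ to $v$. There exist weak limits
\begin{equation}
p_{uv}=\lim_{n\to\infty}\rho(g_n),\qquad
w_{uv}^{t}=\lim_{n\to\infty}\rho(g_n)\,e_{a_nt},
\label{eq:limits}
\end{equation}
where $e_{uv}$ is the orthogonal projection to $\ker(1-p_{uv})$. These operators are normal and commute (Section \ref{s:graph}). Let $\cE$ be their joint spectral measure on the space of numerical arrays $\omega=(p_{uv},w_{uv}^t)$.

For almost all $\omega$ the condition $p_{uv}=1$ is an equivalence relation on $V$, and $w_{uv}^t$ depends only on the classes of $u$, $v$, $t$. We get weights on the set $X_\omega$ of classes. They satisfy (M1), and the sums in (M2) are $\le1$. We call $\rho$ {\it stochastic} if (M2) holds almost everywhere. In this case $X_\omega$ is almost surely a Markov graph (Lemma \ref{l:graph}). We call $\rho$ {\it discrete} if it is stochastic and, outside a null set, the graphs $X_\omega$ fall into at most countably many isomorphism classes.

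\punct{The classification.}

\begin{theorem}\label{th:main}
For each marked Markov graph $\cX$ there is a functor $\sigma\mapsto\rho_{\cX,\sigma}$ from representations of $\Aut(\cX)$ to discrete representations of $G$ with the following properties.

\sm

{\rm a)} It induces bijections between spaces of intertwining operators and respects adjoints.

{\rm b)} If $\cX$, $\cX'$ are not isomorphic, then $\rho_{\cX,\sigma}$ and $\rho_{\cX',\sigma'}$ are disjoint.

{\rm c)} Any discrete representation of $G$ is a direct sum of representations $\rho_{\cX,\sigma}$.

\sm

In particular, irreducible discrete representations of $G$ are in one-to-one correspondence with isomorphism classes of pairs $(\cX,\sigma)$, where $\sigma$ is an irreducible representation of $\Aut(\cX)$.
\end{theorem}

For finite $X$ the construction is as follows. Put
$$
\cF_J=\bigoplus_{\iota,\,x}\ \bigotimes_{i\in J\setminus\iota(R)}M_{x_i},
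$$
where $\iota$ ranges over injections $R\to J$, and $x$ over generating families $J\to X$ such that $x\circ\iota=r$. If $\sigma$ acts in $\mathfrak h$, then
\begin{equation}
H(J)=(\cF_J\otimes\mathfrak h)^{\Aut(\cX)}.
\label{eq:finite}
\end{equation}
When we add to $J$ a new neighbor of $i$, the inclusion is $\xi\mapsto\xi\otimes\psi_{x_i}$. Spheromorphisms act by permuting tensor factors.

\sm

{\sc Example.} If $X$ is a point and $\#R=k$, then $\Aut(\cX)=S_k$. We get the restrictions to $G$ of Lieberman's representations \cite{Lie} of the full symmetric group of $V$.
\hfill$\boxtimes$

\punct{Universality of the unitary dual.}

\begin{theorem}\label{th:groups}
Every second countable totally disconnected locally compact group is isomorphic to $\Aut(\cX)$ for some marked Markov graph $\cX$.
\end{theorem}

So the discrete part of the dual of $G$ is a disjoint union of duals of totally disconnected locally compact groups, and all second countable ones take part. For instance, the dual of $\Hier(\cT_p)$ is one of its blocks.

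\begin{corollary}\label{cor:type}
{\rm a)} The group $\Hier(\T)$ is not of type {\rm I}.

{\rm b)} The category of representations of any separable topological group, for instance of $\Diff(S^1)$, is equivalent to a full subcategory of the category of representations of $\Hier(\T)$.
\end{corollary}

\punct{Growth of the spaces $H(J)$.}
The number $h_n=\dim H(J)\le\infty$ depends only on $n=\#J$. The next statement concerns all irreducible representations, with no assumption of discreteness.

\begin{theorem}\label{th:growth}
For an irreducible representation $\rho$ of $G$, exactly one of the following holds.

\sm

{\rm (i)} $\rho\simeq\rho_{\cX,\sigma}$ with finite $X$. In this case
$$
h_n\sim\frac{\dim\sigma}{\#\Aut(\cX)}\;n^{\#R}\,d^{\,n-\#R},\qquad\text{where } d=\sum_{y\in X}\rk w_y .
$$

{\rm (ii)} There is $c>0$ such that $h_n\ge n^{cn}$ for all large $n$.
\end{theorem}

Thus (\ref{eq:finite}) is a complete list of irreducible representations of at most exponential growth.

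\sm

{\sc Remark.} The order of the bound in (ii) is attained. The space $G/\Aut(\T)$ consists of trees on $V$ that differ from $\T$ in finitely many edges. Such a tree has a finite $\cK(J)$-orbit only if it agrees with $\T$ outside $J$. So for $\ell^2(G/\Aut(\T))$ we have $h_n=n^{n-2}$ by Cayley's formula.
\hfill$\boxtimes$

\sm

We do not obtain the whole dual of $G$. Non-stochastic representations (such as $\ell^2(G/\Aut(\T))$) and stochastic non-discrete ones remain unclassified. By Corollary \ref{cor:type}, an explicit list of all irreducible representations cannot be expected.

\punct{Related works.}
For $\Hier(\cT_p)$ the type~I question was asked in \cite{Ner-BT}. It was answered negatively by Caprace, Le Boudec and Matte Bon \cite{CLM}, see also \cite{Ari}, \cite{Mor}. These works rely on the regular representation, which our group does not have.

Weak limits such as (\ref{eq:limits}) come from Olshanski's semigroup method \cite{Olsh-symm}. Gram matrices of unit vectors are the parameters in Nessonov's classification for Young subgroups of $S_\infty$ \cite{Ness}, and product states of this kind are used in \cite{Ner-BT}, \cite{Ner-inf}. Our models replace product states by Markov chains indexed by the tree. Theorem \ref{th:growth} is parallel to the theorem of Freedman, Lov\'asz and Schrijver \cite{FLS}, which characterizes partition functions of finite weighted graphs by positivity and exponential growth of ranks. Condition (M3) corresponds to the absence of twins in that theory \cite{Lov}. The construction in Section \ref{s:groups} is a variant of the standard realization of a group by its coset spaces.

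The proof of Theorem \ref{th:main} has three steps. We present the train by generators and relations (Section \ref{s:systems}). We label the vertices of $\T$ by points of $X$, and this produces an action of $\Aut(X)$ (Section \ref{s:labels}). Then we prove a uniqueness theorem of Stone--von Neumann type for labelled representations (Section \ref{s:fock}).

\section{The train in generators and relations}\label{s:systems}

\punct{Adapted subtrees.}\label{ss:adapted}
For a subtree $J$ let $\T-J$ be the forest obtained by deleting the edges of $J$. Each of its components contains one vertex of $J$ and is isomorphic to $\T$. An {\it outer neighbor} of $i\in J$ is a neighbor of $i$ lying outside $J$.

We say that $J$ is {\it adapted} to $g\in G$ if $gJ$ is a subtree and $g$ is an isomorphism $\T-J\to\T-gJ$. All sufficiently large $J$ are adapted to $g$. Indeed, let $J$ contain all pairs of vertices whose adjacency is changed by $g$. Then $g(\T-J)$ is a subforest of $\T$ with one point of $gJ$ in each component. The remaining edges of $\T$ join points of $gJ$, so they form a subtree on $gJ$.

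Conversely, any bijection $J\to J'$ between subtrees extends to an element $g$ to which $J$ is adapted. The coset $g\cK(J)$ is uniquely determined.

\punct{Systems.}
A {\it system} consists of the following data.

\sm

$\bullet$ A Hilbert space $H_S$ for each finite nonempty set $S$. Elements of $S$ are called {\it particles}.

$\bullet$ Unitary {\it renaming} operators $H_S\to H_{S'}$ for bijections $S\to S'$, compatible with composition.

$\bullet$ Isometries $c_i^a:H_S\to H_{S\cup a}$ for $i\in S$, $a\notin S$, compatible with renamings.

\sm

For $i,j\in S$ and distinct $a,b\notin S$ we require
\begin{align}
c_j^b\,c_i^a&=c_i^a\,c_j^b&&\text{on }H_S,\label{eq:cc}\\
(c_j^b)^*\,c_i^a&=c_i^a\,(c_j^b)^*&&\text{on }H_{S\cup b}.\label{eq:c*c}
\end{align}
A {\it morphism} of systems is a uniformly bounded family of operators commuting with renamings, with all $c_i^a$, and with their adjoints.

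\begin{proposition}\label{pr:systems}
The category of representations of $G$ is equivalent to the category of systems. Under this equivalence $H_J=H(J)$. If $a$ is an outer neighbor of $i\in J$, then $c_i^a$ is the inclusion $H(J)\subset H(J\cup a)$. If $J$ is adapted to $g$, then $\rho(g):H(J)\to H(gJ)$ is the renaming.
\end{proposition}

Relation (\ref{eq:c*c}) is a special case of the multiplicativity theorem of \cite{Ner-inf}, but we give a direct argument.

\sm

{\sc Proof.} {\it From a representation to a system.} By Subsect. \ref{ss:adapted}, a bijection $J\to J'$ determines a unitary operator $H(J)\to H(J')$. So we can define $H_S$ by identifying $S$ with any subtree of the same size. The operator $c_i^a$ does not depend on the choices, since the extension $g$ of a bijection can send $a$ to any outer neighbor of $gi$. Relation (\ref{eq:cc}) is evident.

Relation (\ref{eq:c*c}) says that for $\xi\in H(J\cup b)$ the projection $P\xi$ to $H(J\cup a)$ lies in $H(J)$. For an outer neighbor $u$ of $j$ put $\xi_u=\rho(k)\xi$, where $k\in\cK(J)$ and $kb=u$. The group $\cK(J)$ permutes these vectors, and $\la\xi_u,\xi_{u'}\ra$ is the same for all $u\ne u'$. Therefore the averages of $\xi_u$ over finite sets of indices of growing size converge to a vector $\eta\in H(J)$. For $u\ne a$ we can take $k\in\cK(J\cup a)$, so $P\xi_u=P\xi$. Hence $P\xi=P\eta=\eta$.

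\sm

{\it From a system to a representation.} For $J\subset J'$ define an isometry $H_J\to H_{J'}$ by attaching the new vertices one at a time with the operators $c$. By (\ref{eq:cc}) the order is irrelevant. Let $H$ be the inductive limit. For $J$ adapted to $g$, let $\rho(g):H_J\to H_{gJ}$ be the renaming. These maps are compatible with the inclusions and define an action of $G$ by unitary operators. It is continuous because $\cK(J)$ fixes $H_J$.

Let $Q$ be the projection to $H_J$. If $J'\cap J''=J$, then repeated use of (\ref{eq:c*c}) gives $\la\xi,\eta\ra=\la Q\xi,Q\eta\ra$ for $\xi\in H_{J''}$, $\eta\in H_{J'}$. For any $J'\supset J$ there is $k\in\cK(J)$ with $kJ'\cap J'=J$. Then $\la\rho(k)\xi,\eta\ra=\la Q\xi,Q\eta\ra$ for all $\xi,\eta\in H_{J'}$. So $Q$ is a weak limit of operators from $\rho(\cK(J))$, and therefore $H(J)=H_J$.

\sm

In any representation $\bigcup H(J)$ is dense, since for large $J$ the shortest vector in the closed convex hull of $\rho(\cK(J))\xi$ is fixed and close to $\xi$. So the two constructions are mutually inverse. An intertwining operator commutes with the projections to the spaces $H(J)$, hence intertwining operators correspond to morphisms.
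\hfill$\square$

\section{The graph of a representation}\label{s:graph}

\punct{Commuting operators.}
For $i,j,k\in S$ we define operators in $H_S$ by
\begin{equation}
p_{ij}=(c_j^a)^*c_i^a,\qquad w_{ij}^k=(c_j^a)^*\,e_{ak}\,c_i^a,
\label{eq:pw}
\end{equation}
where $e_{ij}$ is the projection to $\ker(1-p_{ij})=\ker(c_i^a-c_j^a)$.

By (\ref{eq:cc}), (\ref{eq:c*c}), the operator $p_{ij}$ commutes with each $c_l^b$, where $b$ is a new particle. Since $p_{ij}^*=p_{ji}$, it commutes with $(c_l^b)^*$ as well. The same is then true for $e_{ij}$ and for $w_{ij}^k$. By (\ref{eq:pw}) it follows successively that the operators $p$, $e$, $w$ all commute with one another. They are normal contractions, since $(w_{ij}^k)^*=w_{ji}^k$.

Being compatible with inclusions, they define operators $p_{uv}$, $e_{uv}$, $w_{uv}^t$ in $H$. Conjugation by $\rho(g)$ applies $g$ to their indices. In the notation of Subsect. \ref{ss:limits}, the subtree $J_n\cup a_n$ is adapted to $g_n$. So for $\xi,\eta\in H(J_n)$ we have
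$$
\la\rho(g_n)\xi,\eta\ra=\la p_{uv}\xi,\eta\ra,\qquad
\la\rho(g_n)e_{a_nt}\,\xi,\eta\ra=\la w_{uv}^t\xi,\eta\ra.
$$
This proves (\ref{eq:limits}). Notice that $g_n\to1$ pointwise on $V$, and that intertwining operators commute with the spectral measures $\cE$.

\punct{Properties of the spectral measure.}
We use the same letters for the operators and for the corresponding functions of $\omega$. Put $\mu_\xi=\la\cE(\cdot)\xi,\xi\ra$, and write $u\sim v$ if $p_{uv}=1$.

\begin{lemma}\label{l:graph}
{\rm a)} For almost all $\omega$ the relation $\sim$ is an equivalence, and the numbers $w_{uv}^t$ define weights on $X_\omega=V/\!\sim$ satisfying {\rm(M1)} and $\sum_yw_y(x,x)\le1$.

{\rm b)} Let $\rho$ be stochastic. Then almost surely $X_\omega$ is a Markov graph and $p_{uv}=\sum_{t\in X_\omega}w_{uv}^t$. If $\xi\in H(J)$ and $a$ is an outer neighbor of $u\in J$, then $w_{uu}^a>0$ holds $\mu_\xi$-almost surely. In particular, $J$ generates $X_\omega$ for $\mu_\xi$-almost all $\omega$.
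\end{lemma}

{\sc Proof.} a) We have $c_u^ae_{uv}=c_v^ae_{uv}$. Hence on the range of $e_{uv}$ the index $u$ can be replaced by $v$ in any position in $p$, $e$, $w$. Next,
$$
\sum\alpha_u\overline{\alpha}_v\,w_{uv}^t=B^*B,\qquad\text{where } B=e_{at}\sum\alpha_uc_u^a .
$$
This gives (M1). In the same way the matrix $(p_{uv})$ is positive semidefinite.

For a finite $S\subset V$ put $e_{aS}=\bigvee_{t\in S}e_{at}$. Let $w_{uv}^S$ be the sum of $w_{uv}^t$ over representatives $t$ of the classes meeting $S$. Write $e_{aS}=\sum_te_{at}\prod_{t'<t}(1-e_{tt'})$ for some order on $S$. We get
\begin{equation}
(c_v^a)^*\,e_{aS}\,c_u^a=w_{uv}^S .
\label{eq:wS}
\end{equation}
Thus $w_{uu}^S\le1$.

We record a probabilistic form of (\ref{eq:wS}). Let $\xi\in H(J)$ and $S\subset J$, let $a$ be an outer neighbor of $u\in J$, and let an event $\cA$ depend only on coordinates with indices in $J$. Then
\begin{equation}
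\mu_\xi\bigl(\cA\cap\{a\sim t\text{ for some }t\in S\}\bigr)=\int_\cA w_{uu}^S\,d\mu_\xi .
\label{eq:prob}
\end{equation}

b) By (\ref{eq:wS}), the matrix $(p_{uv}-w_{uv}^S)$ is positive semidefinite. Its diagonal tends to $0$ as $S$ exhausts $V$. So $p_{uv}=\sum_tw_{uv}^t$, and (M3) follows.

The measure $\mu_\xi$ is $\cK(J)$-invariant. So the number $\mu_\xi\{w_{uu}^a=0\}$ is the same for all outer neighbors $a$ of $u$. Take $J'\supset J$ and $a\notin J'$. By (\ref{eq:prob}), for each $t\in J'$ the event $\{a\sim t,\ w_{uu}^t=0\}$ is null. Therefore
$$
\mu_\xi\{w_{uu}^a=0\}\le\int(1-w_{uu}^{J'})\,d\mu_\xi,
$$
and the right-hand side tends to $0$ as $J'$ grows. Applying this to all subtrees containing $J$, we see that $J$ generates $X_\omega$. Since $\bigcup H(J)$ is dense, (M4) holds almost everywhere.
\hfill$\square$

\section{Labelled representations}\label{s:labels}

In this and the next section we fix a Markov graph $X$ and set $\Gamma=\Aut(X)$.

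\punct{The space of labellings.}
Let $\wh\Omega$ be the Polish space of surjective maps $x:V\to X$. The groups $G$ and $\Gamma$ act on it by $(gx)_v=x_{g^{-1}v}$ and $(\gamma x)_v=\gamma x_v$. A labelling $x$ determines the array $[x]$ with entries
$$
p_{uv}=\la\psi_{x_u},\psi_{x_v}\ra,\qquad w_{uv}^t=w_{x_t}(x_u,x_v).
$$
By (M3), the fibers of $x\mapsto[x]$ are the $\Gamma$-orbits. Denote the image by $\Omega(X)$.

There is a continuous map $\kappa:\wh\Omega\to\Gamma$ such that $\kappa(\gamma x)=\gamma\kappa(x)$. Indeed, enumerate $X$ and $V=\{v_1,v_2,\dots\}$. Let $D_n(x)$ be the set of $\gamma\in\Gamma$ for which $(\gamma^{-1}x_{v_1},\dots,\gamma^{-1}x_{v_n})$ is lexicographically least. It is a coset of the stabilizer of $x_{v_1},\dots,x_{v_n}$ and depends only on these points. The sets $D_n(x)$ decrease, and they are compact for large $n$. So they form a base of neighborhoods of a single element, which we take as $\kappa(x)$.

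Thus $\wh\Omega=\Gamma\times\Sigma$, where $\Sigma=\kappa^{-1}(1)$. The map $\Sigma\to\Omega(X)$ is a continuous bijection of a Polish space. Hence $\Omega(X)$ is a Borel set, and we identify it with $\Sigma$. Denote by $g\cdot\omega$ the resulting action of $G$ on $\Sigma$. The action on $\wh\Omega$ becomes
$$
g(\gamma,\omega)=\bigl(\gamma\,\kappa(g\omega),\ g\cdot\omega\bigr),
$$
and
\begin{equation}
\kappa(g_1g_2\omega)=\kappa(g_2\omega)\,\kappa\bigl(g_1(g_2\cdot\omega)\bigr).
\label{eq:cocycle}
\end{equation}

We say that $\rho$ has {\it type $X$} if $\cE$ is concentrated on $\Omega(X)$. The sets $\Omega(X)$ are $G$-invariant, and they are disjoint for non-isomorphic graphs. So by Lemma \ref{l:graph} a discrete representation is a direct sum of representations of types $X$, and representations of different types are disjoint.

\punct{Lifting.}
A {\it labelled representation} is a representation $\wh\rho$ of $G$ together with a $G$-covariant spectral measure $\wh\cE$ on $\wh\Omega$, whose image under $x\mapsto[x]$ is the measure $\cE$ of $\wh\rho$. It is {\it equivariant} if we are also given a representation $U$ of $\Gamma$ that commutes with $\wh\rho$ and for which $\wh\cE$ is covariant. Morphisms commute with all these data.

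\begin{proposition}\label{pr:lift}
The category of representations of type $X$ is equivalent to the category of equivariant labelled representations. If $\Gamma$ is compact, then $\rho$ is the restriction of $\wh\rho$ to the space of $\Gamma$-fixed vectors.
\end{proposition}

{\sc Proof.} We use the following case of Mackey's imprimitivity theorem \cite{Mac}. Let a representation of $\Gamma$ be given together with a spectral measure on $\Gamma$ covariant under left translations. Then the space is $L^2(\Gamma)\otimes H$, with the standard actions in the first factor, and the commutant of the pair consists of the operators $1\otimes T$.

It follows that a $\Gamma$-covariant spectral measure $\wh\cE$ on $\Gamma\times\Sigma$ is the product of the standard one and a spectral measure $\cE'$ on $\Sigma$ acting in $H$. Let $\tau$ be the unitary right regular representation of $\Gamma$. Put
$$
C(g)=\int_\Sigma \tau\bigl(\kappa(g\omega)\bigr)^{-1}\otimes d\cE'(\omega).
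$$
This operator commutes with $U$ and implements the map $(\gamma,\omega)\mapsto(\gamma\kappa(g\omega),\omega)$. Hence the unitary operators that commute with $U$ and implement the action of $g$ on $\wh\Omega$ are exactly the operators
\begin{equation}
\wh\rho(g)=\bigl(1\otimes\rho(g)\bigr)\,C(g),
\label{eq:lift}
\end{equation}
where $\rho(g)$ is unitary and implements the action of $g$ on $\Sigma$. By (\ref{eq:cocycle}), $\wh\rho$ is multiplicative if and only if $\rho$ is.

If $g_n\to1$ pointwise on $V$, then $\kappa(g_n\omega)\to1$ for each $\omega\in\Sigma$. So $C(g_n)\to1$ strongly. Therefore $\wh\rho$ is continuous if and only if $\rho$ is. In this case (\ref{eq:limits}) gives $\wh p_{uv}=1\otimes p_{uv}$ and $\wh e_{uv}=1\otimes e_{uv}$, where hats refer to $\wh\rho$.

Suppose that either $\wh\rho$ is labelled or $\cE'=\cE$. In both cases $e_{uv}$ is a spectral projection of $\cE'$, so $1\otimes e_{uv}$ commutes with $C(g)$. Then (\ref{eq:limits}) also gives $\wh w_{uv}^{\,t}=1\otimes w_{uv}^t$. Hence each of the two conditions implies the other.

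Morphisms of equivariant labelled representations are the operators $1\otimes T$, where $T$ intertwines the representations $\rho$ and the measures $\cE$. The last condition is automatic. For compact $\Gamma$ the fixed vectors form the subspace $1\otimes H$, and $C(g)$ is the identity on it.
\hfill$\square$

\section{Creation operators. Proof of Theorem \ref{th:main}}\label{s:fock}

\punct{Labelled systems.}
A {\it labelled system} is a system with orthogonal decompositions $\wh H_S=\bigoplus_{x\in X^S}\wh H_x$, compatible with renamings, such that

\sm

$\bullet$ $\wh H_x=0$ unless the family $x$ generates $X$;

$\bullet$ $c_i^a\wh H_x\subset\bigoplus_y\wh H_{(x,y)}$, where $y$ is the label of the new particle $a$;

$\bullet$ if $E_a(y)$ is the projection to the sum of the spaces in which $a$ has label $y$, then
\begin{equation}
(c_j^a)^*E_a(y)\,c_i^a=w_y(x_i,x_j)\qquad\text{on }\wh H_x .
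\label{eq:key}
\end{equation}
Morphisms must preserve the decompositions.

\begin{lemma}\label{l:labelled}
Proposition {\rm\ref{pr:systems}} identifies labelled representations with labelled systems.
\end{lemma}

{\sc Proof.} In a labelled representation, the projections $E_v(y)=\wh\cE\{x_v=y\}$ with $v\in J$ commute with $\cK(J)$. They give the decompositions. The left-hand side of (\ref{eq:key}) is compatible with inclusions, so it defines an operator in the whole space. On the range of $E_t(y)$ we can replace $E_a(y)$ by $e_{at}$, and this operator becomes $w_{ij}^t=w_y(x_i,x_j)$. Labellings are surjective, so these ranges span the whole space. This proves (\ref{eq:key}).

Relation (\ref{eq:key}) shows that for a unit vector $\xi\in\wh H_x$, $x\in X^J$, the labels outside $J$ form the Markov chain indexed by the tree, started from $x$. All valences are infinite, so almost surely the labels that occur are exactly the points reachable from $x$. Hence $x$ generates.

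Conversely, a labelled system gives a covariant spectral measure on $X^V$. By the same remark it is concentrated on $\wh\Omega$. Summing (\ref{eq:key}) over $y$ we get $p_{ij}=\la\psi_{x_i},\psi_{x_j}\ra$. By (M3), $e_{ij}$ is the indicator of the set $\{x_i=x_j\}$. Then (\ref{eq:key}) gives $w_{ij}^k=w_{x_k}(x_i,x_j)$.
\hfill$\square$

\punct{Creation operators.}

\begin{lemma}\label{l:A}
In a labelled system there are operators $A^a(m):\wh H_S\to\wh H_{S\cup a}$, linear in $m\in L$ and compatible with renamings, with the following properties.

\sm

{\rm (A1)} $A^a(m)\wh H_x\subset\wh H_{(x,y)}$ for $m\in M_y$, and $A^a(m')^*A^a(m)=\la m,m'\ra$.

{\rm (A2)} $A^a(m)A^b(m')=A^b(m')A^a(m)$.

{\rm (A3)} $A^b(m')^*A^a(m)=A^a(m)A^b(m')^*$ on $\wh H_{(x,y)}$, where $y$ is the label of $b$, provided that $x$ generates.

{\rm (A4)} $c_i^a=A^a(\psi_{x_i})$ on $\wh H_x$.

\sm

These operators are unique and commute with morphisms.
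\end{lemma}

{\sc Proof.} Fix an extra particle $a$. The spaces $\wh H_{S\cup a}$ with the operators $c_l^b$, $l\in S$, form a new system. Let $\wh H^+$ be the space of the corresponding representation. For $t\in V$, the operator $c_t^a$ is an isometry $\wh H\to\wh H^+$ that preserves the labels of vertices. Conjugation by $g$ turns it into $c_{gt}^a$.

Let $z\in X$. We have $c_t^a=c_{t'}^a$ on the range of $E_t(z)E_{t'}(z)$, and the sets $\{x_t=z\}$ cover $\wh\Omega$. So there is a unique isometry $c_{[z]}^a:\wh H\to\wh H^+$ that agrees with $c_t^a$ on the range of $E_t(z)$ for each $t$. By uniqueness it is an intertwining operator. By Proposition \ref{pr:systems} it is given by a morphism of systems $\wh H_S\to\wh H_{S\cup a}$. Put
$$
A^a\bigl(\psi_z(y)\bigr)=E_a(y)\,c_{[z]}^a .
$$
Applying (\ref{eq:key}) on the sets $\{x_t=z,\ x_{t'}=z'\}$, we get the identity in (A1) for the vectors $\psi_z(y)$. Hence $A^a$ extends to $L$ by linearity and continuity, and (A1), (A4) hold. By construction, $A^a(m)$ and its adjoint commute with $c_l^d$ and $E_d(y)$, where $l\in S$ and $d$ is a new particle. They also commute with morphisms.

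It suffices to check (A2), (A3) for $m=\psi_z(y_1)$, $m'=\psi_{z'}(y_2)$. If $z$ and $z'$ occur in $x$, these are the relations (\ref{eq:cc}), (\ref{eq:c*c}) multiplied by projections. In general we use the assumption that $x$ generates. By (\ref{eq:key}), the operator $E_d(y)c_l^d$ is injective whenever $x_l\to y$ is an arrow. A suitable product of such operators adds particles with labels $z$ and $z'$, and it commutes with both sides of (A2), (A3). This reduces the general case to the previous one.

The same reduction shows that (A1), (A2), (A4) determine the operators.
\hfill$\square$

\punct{Fock modules.}
The restriction in (A3) is essential, since deleting a particle can spoil a generating family. We now remove it.

A {\it Fock module} consists of Hilbert spaces $F_S=\bigoplus_{x\in X^S}F_x$ for all finite sets $S$ (including the empty one), renamings, and operators $A^a(m)$. We require (A1), (A2), and (A3) for all $x$. We also require that $F_x=0$ unless all points of $X_0$ occur in $x$.

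Given a Fock module, we keep only the spaces $F_x$ with generating $x$ and define $c_i^a$ by (A4). Call the result the {\it truncation}. If $(x,y)$ generates and $x$ does not, then there is no arrow $x_j\to y$, so $\psi_{x_j}(y)=0$. Therefore the adjoint of $c_j^b$ in the truncation is still given by $A^b(\psi_{x_j})^*$. Now (\ref{eq:cc}), (\ref{eq:c*c}), (\ref{eq:key}) follow from (A1)--(A3), and the truncation is a labelled system.

\begin{lemma}\label{l:trunc}
Truncation is an equivalence between the categories of Fock modules and of labelled systems.
\end{lemma}

{\sc Proof.} Fix a finite generating set $Y$ and a unit vector $m_y\in M_y$ for each $y\in Y\setminus X_0$. Let $N$, $N'$ be two disjoint copies of $Y\setminus X_0$, regarded as sets of labelled particles. Let $B$ and $B'$ be the products of the operators $A(m_y)$ that create $N$ and $N'$ respectively. A family $x\cup N$ generates if and only if all points of $X_0$ occur in $x$.

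For a labelled system define
$$
F_x=\bigl\{\xi\in\wh H_{x\cup N}:\ B'\xi\text{ is fixed by the exchange of $N$ and $N'$}\bigr\}.
$$
By (A1), $A^a(m)$ never creates a label from $X_0$. So a family of the form $x\cup N$ remains generating when we apply $A^a(m)^*$ to one of the particles of $x$. Hence (A3) holds without restrictions on the spaces $\wh H_{x\cup N}$, for particles outside $N$. In particular, $A^a(m)$ and $A^a(m)^*$ commute with $B'$ and preserve the family of subspaces $F_x$. Thus $F$ is a Fock module, and it depends functorially on the system.

Let $x$ generate. By (A2) the isometry $B$ maps $\wh H_x$ into $F_x$. Let $\xi\in F_x$, and let $\xi'$ be the same vector with $N$ renamed to $N'$. The definition of $F_x$ says that $B'\xi=B\xi'$. By (A3),
$$
\xi=B'^*B'\xi=B'^*B\xi'=B\,B'^*\xi' .
$$
So $B:\wh H_x\to F_x$ is unitary. By (A2) it identifies the given system with the truncation of $F$.

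Finally, let the system be the truncation of a Fock module $F^1$. By the uniqueness in Lemma \ref{l:A}, its creation operators are those of $F^1$. The same computation, now with unrestricted (A3), shows that $B:F^1_x\to F_x$ is unitary for all $x$. Both isomorphisms commute with morphisms.
\hfill$\square$

\sm

In a Fock module, for $a\in S$ the operators $A^a(m)$ form an isometry $F_{S\setminus a}\otimes L\to F_S$. Let $Q_a$ be the projection to its range. By (A2), (A3), it commutes with $A^b(m)$ and $A^b(m)^*$ for $b\ne a$. So the projections $Q_a$ commute. Put
$$
F_R^0=\bigcap_{a\in R}\ker Q_a\subset F_R .
$$
The product of the isometries $A^a$, $a\in S\setminus R$, maps $F_R^0\otimes L^{\otimes(S\setminus R)}$ unitarily onto the range of $\prod_{a\in R}(1-Q_a)\prod_{a\notin R}Q_a$. Therefore
\begin{equation}
F_x=\bigoplus_{R\subset S}\Bigl(F^0_{x|_R}\otimes\bigotimes_{i\in S\setminus R}M_{x_i}\Bigr),
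\label{eq:wold}
\end{equation}
and $A^a(m)$ is tensor multiplication by $m$.

We call the family of spaces $F^0_r$, where $r:R\to X$ ranges over all markings, together with its renamings, the {\it core}. Any family of spaces indexed by markings and equipped with renamings is the core of the Fock module (\ref{eq:wold}). Morphisms of Fock modules are the same as morphisms of their cores.

\punct{End of the proof of Theorem \ref{th:main}.}
We have shown that formula (\ref{eq:wold}), restricted to generating $x$, is an equivalence from the category of cores to the category of labelled representations.

The group $\Gamma$ acts in $L$ by $\gamma\psi_x(y)=\psi_{\gamma x}(\gamma y)$. It acts on both categories by changing labels, and our functor commutes with these actions. Therefore an equivariant structure on a labelled representation is given by
$$
U(\gamma)=U^0(\gamma)\otimes\gamma\otimes\dots\otimes\gamma ,
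$$
where the unitary operators $U^0(\gamma):F_r^0\to F_{\gamma r}^0$ are unique, satisfy the group law, and commute with renamings. The vectors $\psi_x(y)$ have open stabilizers, and each summand $F^0_r$ occurs in the truncation after tensoring with finitely many of them. So $U$ is continuous if and only if $U^0$ is.

Thus an equivariant core is a sequence of representations of the groups $\Gamma\times S_k$ in the spaces $\bigoplus_rF_r^0$, where $r$ ranges over markings with $R=\{1,\dots,k\}$. The summands are permuted according to the action on markings. The orbits of this action are the isomorphism classes of marked graphs $\cX$ over $X$. The stabilizers are the open subgroups $\Aut(\cX)$. So an equivariant core is the same as a collection of representations $\sigma$ of the groups $\Aut(\cX)$, one for each orbit.

Let $\rho_{\cX,\sigma}$ be the representation of type $X$ that corresponds, by Proposition \ref{pr:lift}, to the core supported by the orbit of $\cX$ and induced from $\sigma$. All our equivalences respect adjoints and direct sums, and a)--c) follow. For finite $X$ we take the $\Gamma$-fixed vectors in (\ref{eq:wold}). Frobenius reciprocity then gives (\ref{eq:finite}).
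\hfill$\square$

\section{Automorphism groups of Markov graphs}\label{s:groups}

\punct{Proof of Theorem \ref{th:groups}.}
Let $\Gamma$ be the given group. Let $U_1\supset U_2\supset\dots$ be a base of neighborhoods of the unit consisting of compact open subgroups. Set $X=\coprod_n\Gamma/U_n$.

Denote by $O(x,y)$ the $\Gamma$-orbit of a pair $(x,y)\in X\times X$. Each such orbit has finite fibers over the first coordinate. Choose pairwise distinct positive numbers $a_O$ such that $\sum_ya_{O(x,y)}=1$ for all $x$.%
\footnote{For each $n$ this is one linear condition on the infinitely many orbits whose first coordinate lies in $\Gamma/U_n$. Choose all but two of these numbers small and new. The remaining one-parameter freedom keeps the last two distinct and outside a given countable set.}
Put
$$
w_y(x,x')=\delta_{xx'}\,a_{O(x,y)} .
$$
This is a Markov graph with $X_0=\varnothing$, and we take $R=\varnothing$. Its automorphisms are the permutations that preserve each orbit $O$.

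The map $\Gamma\to\Aut(X)$ is a homeomorphism onto its image. The image is locally compact, hence closed. To see that it is dense, take $h\in\Aut(X)$ and a finite $Y\subset X$. Choose $n$ such that $U_n$ fixes $Y$ pointwise, and let $x\in X$ be the coset $U_n$. Since $h$ preserves $O(x,x)$, we have $hx=\gamma x$ for some $\gamma\in\Gamma$. For $y\in Y$ the fiber of $O(x,y)$ over $x$ is $U_ny=\{y\}$. So $\gamma^{-1}h$ fixes $Y$ pointwise.
\hfill$\square$

\punct{Proof of Corollary \ref{cor:type}.}
Realize the free group of countable rank as $\Aut(\cX)$. If $\sigma$ is its regular representation, then by Theorem \ref{th:main} the commutant of $\rho_{\cX,\sigma}$ is a factor of type ${\rm II}_1$. This proves a).

A separable topological group receives a homomorphism with dense image from the free group. So its representations form a full subcategory of the representations of the free group. This proves b).
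\hfill$\square$

\section{Growth. Proof of Theorem \ref{th:growth}}

\punct{Finite graphs.}
Let $X$ be finite, so that $d=\dim L\ge1$. Write $k=\#R$. If we drop the condition that $x$ generates, then $\cF_J$ has dimension $n(n-1)\cdots(n-k+1)\,d^{\,n-k}$.

Consider the pairs $(\iota,x)$ for which every point of $X\setminus X_0$ labels a particle outside $\iota(R)$. For them $x$ generates, and $\Aut(\cX)$ permutes such pairs freely. All other pairs contribute at most $\#X\cdot n^k(d-1)^{n-k}$ to the dimension. Now (\ref{eq:finite}) gives the asymptotics in (i). In particular, (i) and (ii) exclude each other.

\punct{A lower bound.}

\begin{lemma}\label{l:lower}
Let $\xi\in H(J)$. Let $B_1^a,\dots,B_k^a$ be operators of the form $c_u^a$ or $e_{at}c_u^a$, where $u,t\in J$. Suppose that the matrix with entries $(B_{l'}^a)^*B_l^a$, regarded as a function of $\omega$, is nondegenerate on a set of positive $\mu_\xi$-measure. Then $h_{\#J+k}\ge k^k$.
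\end{lemma}

{\sc Proof.} Consider the $k^k$ vectors $B_{l_1}^{a_1}\cdots B_{l_k}^{a_k}\xi$. Their Gram matrix is the $\mu_\xi$-integral of the $k$-th tensor power of the given positive semidefinite matrix. So it is positive definite.
\hfill$\square$

\sm

From now on $\rho$ is irreducible and (ii) fails. The sequence $h_n$ does not decrease, so all $h_n$ are finite. For the same reason, an inequality $h_{C+2n}\ge(qn)^{qn}$ with fixed $C$ and $q>0$ cannot hold for all large $n$.

\punct{The representation is stochastic.}
Fix a unit vector $\xi\in H(J)$ and $u\in J$. Let $a_1,a_2,\dots$ be the outer neighbors of $u$. The probability measure $\mu_\xi$ is invariant under their permutations. For almost all $\omega$ choose unit vectors $\phi_1,\phi_2,\dots$ with Gram matrix $(p_{a_la_{l'}})$. Let $\Lambda_n$ be the span of $\phi_1,\dots,\phi_n$.

Denote by $q_n$ the probability that $\phi_l\notin\Lambda_n$. It is the same for all $l>n$ and does not increase with $n$. Suppose that $q_n\ge q>0$ for all $n$. Then the mean of $\dim\Lambda_n$ is at least $qn$. So some fixed $\lceil qn\rceil$ of the vectors $\phi_1,\dots,\phi_n$ are linearly independent with positive probability. Lemma \ref{l:lower}, applied to $J\cup\{a_1,\dots,a_n\}$, gives $h_{\#J+2n}\ge(qn)^{qn}$ for large $n$. This is impossible. Hence $q_n\to0$.

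The operator $p_{a_la_{l'}}$ acts in the finite-dimensional space $H(J\cup a_l\cup a_{l'})$, which contains $\xi$. Its spectrum there does not depend on $l\ne l'$. So there is $\delta>0$ such that almost surely distinct vectors $\phi_l$ are at distance $\ge\delta$. Therefore $\Lambda_n$ contains at most $N_n$ distinct vectors $\phi_l$, where $N_n$ depends only on $n$ and $\delta$.

Let $\pi_l$ be the probability that $\phi_l$ differs from $\phi_1,\dots,\phi_{l-1}$. We get
$$
\pi_{n+1}+\dots+\pi_{n+m}\le N_n+mq_n\qquad\text{for all }n,\ m.
$$
So $\liminf\pi_l=0$. On the other hand, by (\ref{eq:prob}),
$$
\pi_l=1-\int w_{uu}^{\{a_1,\dots,a_{l-1}\}}\,d\mu_\xi .
$$
Hence (M2) holds for the class of $u$, $\mu_\xi$-almost surely. Since $J$, $u$, $\xi$ are arbitrary, $\rho$ is stochastic.

\punct{The graph is finite.}
Spectral projections of $G$-invariant Borel sets commute with $\rho$, so they are trivial. Suppose that $X_\omega$ is almost surely infinite. Fix a unit vector $\xi\in H(J)$.

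We construct subtrees $J_k=J\cup\{t_1,\dots,t_k\}$ such that the event $\cA_k$ that $t_1,\dots,t_k$ are pairwise inequivalent has positive probability. Start with $J_0=J$, and let $J_k$ be given. By Lemma \ref{l:graph}, it almost surely generates the infinite graph $X_\omega$. So for some $u_{k+1}\in J_k$ we have $w_{u_{k+1}u_{k+1}}^{J_k}<1$ on a part of $\cA_k$ of positive measure. Take for $t_{k+1}$ an outer neighbor of $u_{k+1}$. By (\ref{eq:prob}), the event $\cA_{k+1}$ has positive probability.

Apply Lemma \ref{l:lower} to $J_k$ and the operators $B_l^a=e_{at_l}c_{u_l}^a$. On $\cA_k$ their matrix is diagonal with entries $w_{u_lu_l}^{t_l}$, which are positive by Lemma \ref{l:graph}. Thus $h_{\#J+2k}\ge k^k$ for all $k$, a contradiction.

So $X_\omega$ is almost surely finite. Isomorphism classes of finite Markov graphs form a standard Borel space, and the class of $X_\omega$ is a $G$-invariant Borel function of $\omega$. Therefore it is almost surely constant. Thus $\rho$ has type $X$ for a finite Markov graph $X$, and Theorem \ref{th:main} gives (i).
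\hfill$\square$

\end{document}
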